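\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide,hyperref,amsmath,amssymb,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Go}{\Gamma^{\circ}}

\title[Odd degrees and crossing-critical graphs]{Odd Degrees and the Crossing Number of Crossing-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a minimal graph with crossing number at least $k$. We prove that if a fixed positive fraction of the vertices of $G$ have odd degree (in particular, if $G$ is cubic), then its crossing number is $k+o(k)$, which is the leading term conjectured by Richter and Thomassen. With no assumption on the degrees we prove the bound $\frac43k+o(k)$, improving on $\frac32k+O(1)$.
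\end{abstract}

\maketitle

\section{Introduction}

Our graphs may have parallel edges but not loops, and apart from the limit objects of Sections~\ref{sec:limit}--\ref{sec:reinsert} they are finite. A \emph{drawing} places the vertices at distinct points of the plane and joins the endvertices of each edge by a simple curve avoiding the other vertices. Two curves may share only finitely many interior points, they must cross at each of them, and no such point lies on a third curve. The \emph{crossing number} $\Cr(G)$ is the smallest number of crossings in a drawing of $G$, and a drawing that attains it is \emph{optimal}. Following \cite{cht}, we call a vertex \emph{main} if its degree is not $2$.

A graph is \emph{$k$-crossing-critical} if it is minimal, with respect to taking subgraphs, among the graphs of crossing number at least $k$. The Kuratowski Theorem \cite{kuratowski} says that for $k=1$ these graphs are the subdivisions of $K_5$ and $K_{3,3}$. For each $k\ge2$ there are infinitely many $3$-connected ones \cite{kochol}. Their structure is known up to finitely many graphs for $k=2$ \cite{bors}, and there is an implicit description for every fixed $k$ \cite{dhm}. Since no explicit list is in sight, one looks for quantitative features of the Kuratowski Theorem that persist as $k$ grows. For instance, Czabarka, Helm and T\'oth \cite{cht} recently proved that a graph with $t$ subdivisions of $K_5$ or $K_{3,3}$ has crossing number at most $\binom{3t+7}{2}$, and they observed that this is a statement about crossing-critical graphs.

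We study a much older question of this kind. Every $1$-crossing-critical graph has crossing number exactly $1$. How large can the crossing number of a $k$-crossing-critical graph be? Let $g(k)$ denote the maximum. If each edge of $K_{3,3}$ is replaced by $t$ parallel edges, then the crossing number is $t^2$, and it drops to $t^2-t$ when any edge is deleted. So $g(k)-k$ can be of order $\sqrt k$. In 1993 Richter and Thomassen \cite{rt} conjectured that $g(k)=k+O(\sqrt k)$, and proved $g(k)\le\frac52k+16$. Bar\'at and T\'oth \cite{bt} improved this to $2k+8\sqrt k+47$. Balogh, Lea\~nos and Salazar \cite{bls} reached the leading constant $\frac32$ for a class of large sparse graphs, and very recently Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'ik and Wesolek \cite{cghmw} proved $g(k)\le\frac32k+O(1)$. The leading constant $1$ is known for graphs whose crossing number is much larger than their number of edges \cite{pt}; see \cite{ft} and \cite{ckt} for stronger results on dense graphs. The difficulty lies in sparse graphs.

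Our main result gives the conjectured leading term under a parity condition alone.

\begin{theorem}\label{th:odd}
For all $\eps,\delta>0$ there is a $k_0$ with the following property. If $k\ge k_0$, $G$ is $k$-crossing-critical, and at least a $\delta$ fraction of the main vertices of $G$ have odd degree, then $\Cr(G)\le(1+\eps)k$.
\end{theorem}

The theorem applies to all graphs of maximum degree $3$ and to all regular graphs of odd degree. In particular, a graph $G$ of maximum degree $3$ has, for every $k\le\Cr(G)$, a subgraph with crossing number $k+o(k)$. For arbitrary graphs we improve the constant of \cite{cghmw}.

\begin{theorem}\label{th:general}
Every $k$-crossing-critical graph has crossing number at most $\frac43k+o(k)$.
\end{theorem}

Both results come from a description of the only local structure that can make every edge deletion costly.

\begin{definition}\label{def:cable}
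A \emph{cable} of \emph{width} $w\ge1$ and \emph{length} $L\ge2$ in $G$ consists of disjoint nonempty vertex sets $C_1,\ldots,C_L$, its \emph{parts}, each inducing a connected subgraph, and an orientation of all edges incident with $S=C_1\cup\dots\cup C_L$, such that
\begin{enumerate}[label={\upshape(\arabic*)}]
\item every vertex of $S$ has equal indegree and outdegree, and $G[S]$ has no directed cycle;
\item exactly $w$ edges enter $S$, all of them into $C_1$; every edge leaving $S$ starts in $C_L$; and every edge between two different parts goes from some $C_i$ to $C_{i+1}$.
\end{enumerate}
An edge \emph{lies in} the cable if both of its endvertices are in $S$.
\end{definition}

The edges incident with a cable decompose into $w$ directed trails, its \emph{strands}, each of which passes through all the parts. Hence every vertex of a cable has even degree, at most $2w$. For example, the square of a long path contains long cables of width $3$.

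\begin{theorem}\label{th:structure}
For all $\eps,\delta>0$ and $L\ge2$ there is a $k_0$ with the following property. If $k\ge k_0$, $G$ is $k$-crossing-critical and $\Cr(G)\ge(1+\eps)k$, then all but at most $\delta|E(G)|$ edges of $G$ lie in cables of length $L$ and width at most $1+1/\eps$.
\end{theorem}

The role of parity is not confined to critical graphs.

\begin{theorem}\label{th:allgraphs}
For every $\eps>0$ there is a $k_0$ such that in every graph $G$ with $\Cr(G)\ge k_0$, all but at most $\eps|E(G)|$ vertices of odd degree are incident with an edge $e$ for which $\Cr(G-e)>(1-\eps)\Cr(G)$.
\end{theorem}

Thus in a cubic graph of large crossing number, at least a $\frac13-o(1)$ fraction of the edges can be deleted individually with negligible loss. The word ``odd'' cannot be omitted: take a graph of large crossing number that becomes planar when one edge is deleted, and subdivide that edge many times.

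Our proofs use compactness and give no explicit error term. In particular, we do not reach the error term of the conjecture.

\begin{problem}
Does every cubic $k$-crossing-critical graph have crossing number $k+O(\sqrt k)$?
\end{problem}

\begin{problem}
Determine $\limsup_{k\to\infty} g(k)/k$.
\end{problem}

The usual way to bound $\Cr(G)$ by $\Cr(G-e)$ is to reinsert $e$ along one of several edge-disjoint paths. In a cubic graph there are at most two such paths, so this cannot give a factor below $\frac32$. We move a large but bounded set of vertices instead. The crossings among the redrawn edges are bounded crudely by the number of pairs of these edges, as in \cite{cht}, and what remains is a problem about distances. The closest earlier work is \cite{cghmw}, which also uses planar separators, a sampling argument like the one in Lemma~\ref{lm:claws}, and the redrawing of a bounded two-terminal subgraph along a minimum cut. We work with a local limit in the sense of Benjamini and Schramm \cite{bs} and with its mass transport principle \cite{al,bs}, and we count ends by the method of Burton and Keane \cite{bk}. Cables resemble the plane bands that appear for fixed $k$ in \cite{dhm}, but they need not be planar.

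The paper is organized as follows. Section~\ref{sec:prelim} collects basic tools. Section~\ref{sec: limit-overview} constructs the limit graph, and Section~\ref{sec:structure} determines its shape. Section~\ref{sec:reinsert}, the core of the paper, shows which of its edges can be costly to reinsert. Section~\ref{sec:contract} deals with narrow cables, and Section~\ref{sec:main} contains the proofs of Theorems~\ref{th:odd}--\ref{th:allgraphs}.

\section{Preliminaries}\label{sec:prelim}

The following facts are well known; the last one is from \cite{pt}.

\begin{lemma}\label{lm:redraw} Let $G$ be a graph.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $F\subseteq E(G)$ and $G$ has a drawing in which at most $x$ crossings involve an edge outside $F$, then $\Cr(G)\le x+\binom{|F|}{2}$.
\item In an optimal drawing any two edges cross at most once.
\item $\Cr(G)\le\Cr(G-e)+|E(G)|$ for every edge $e$.
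\end{enumerate}
\end{lemma}

\begin{proof}
If two edges cross twice, exchange their arcs between the two crossings, pull the edges apart at these points, and cut off any loops. This lowers the number of crossings. If both edges are in $F$, it does not increase the number of crossings that involve other edges. This proves (i) and (ii).

For (iii), choose a drawing of $G$ in which $G-e$ is drawn optimally and, subject to this, $e$ has the fewest crossings. Suppose that $e$ crosses an edge $f$ twice, and choose two such crossings consecutive on $f$. Compare the arcs of $e$ and $f$ between them by their numbers of crossings with the remaining edges. If the arc of $e$ has fewer, rerouting $f$ improves the drawing of $G-e$. Otherwise rerouting $e$ reduces the number of crossings on $e$. Both are impossible, so $e$ crosses each edge at most once.
\end{proof}

For $B\subseteq V(G)$, a \emph{$B$-path} is a path with at least one edge that meets $B$ exactly in its two endvertices. A \emph{$B$-claw} is a subdivided $K_{1,3}$ that meets $B$ exactly in its three leaves.

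\begin{lemma}\label{lm:claws}
Suppose that $G$ has $t$ edge-disjoint subgraphs, each a $B$-path or a $B$-claw, that no two of them share a vertex outside $B$, and that no two of the paths have the same pair of endvertices. Then $t\le 5|B|/q+q\Cr(G)$ whenever $0<q\le1$.
\end{lemma}

\begin{proof}
In an optimal drawing, the image of each subgraph contains a path or claw with the same leaves and no self-crossing. Keep each of these independently with probability $q$, and then discard one from every crossing pair. The expected number of survivors is at least $qt-q^2\Cr(G)$, and they form a plane graph. By Euler's formula it has at most $3|B|$ of the paths, and its number $c$ of claws satisfies $3c\le2(c+|B|)$. Hence $qt-q^2\Cr(G)\le5|B|$.
\end{proof}

We use the planar separator theorem in the following form.

\begin{lemma}[Lipton and Tarjan \cite{lt}]\label{lm:lt}
For every $\theta>0$ there is an $r$ such that every planar graph with $n$ vertices and maximum degree at most $4$ has a set of at most $\theta n$ edges whose deletion leaves only components with at most $r$ vertices.
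\end{lemma}

\begin{definition}
Let $0<\eps\le1$. An edge $e$ of $G$ is \emph{$\eps$-expensive} if $\Cr(G-e)\le(1-\eps)\Cr(G)$.

A \emph{host} of a subgraph $F$ of $G$ is a graph $H\supseteq F$ with the following property: if all edges of $G$ at a vertex of $F$ belong to $F$, then so do all edges of $H$ at that vertex. An edge $e$ of $G$ is \emph{$(\eps,r)$-expensive} if every subgraph formed by at most $r$ edges, one of which is $e$, has a host $H$ such that $\Cr(H)\ge r$ and $e$ is $\eps$-expensive in $H$.
\end{definition}

If $\Cr(G)\ge r$, then every $\eps$-expensive edge is $(\eps,r)$-expensive, as we can take $H=G$. Other hosts will be needed only for Theorem~\ref{th:general}.

\section{Passing to the limit}\label{sec:limit}\label{sec: limit-overview}

\begin{definition}
A sequence $G_1,G_2,\ldots$ of graphs, in which $G_j$ has $m_j\ge1$ edges, some of them \emph{marked}, is \emph{$\eps$-admissible} if $\Cr(G_j)\le Cm_j$ for a constant $C$, and every marked edge of $G_j$ is $(\eps,r_j)$-expensive, where $r_j\to\infty$.
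\end{definition}

We fix such a sequence until the end of Section~\ref{sec:reinsert}.

An edge $f$ is \emph{$r$-close} to an edge $e$ if there is a walk of at most $r$ edges, beginning with $e$ and ending with $f$, whose inner vertices have degree at most $r$. Let $N_r(e)$ be the subgraph formed by the edges $r$-close to $e$. We regard $e$ as its root, keep the marks, and label each vertex $v$ by $\min(\deg v,r+1)$, with the degree taken in the whole graph. For fixed $r$ there are finitely many isomorphism types of $N_r(e)$. Passing to a subsequence, we may assume that for every $r$ and every type, the proportion of edges of $G_j$ of that type converges.

Since $N_{r+1}(e)$ determines $N_r(e)$, the limiting proportions define a random consistent sequence of types. Its union is a random countable graph $\Gamma$ with marks and with a root edge $o$. A vertex of $\Gamma$ is \emph{ordinary} if its label is eventually constant, in which case the label is its degree in $\Gamma$. The other vertices are \emph{hubs}. We regard the degree of a hub as infinite, however many of its edges appear in $\Gamma$. Any two edges of $\Gamma$ lie on a walk whose inner vertices are ordinary. So the ordinary vertices induce a connected, locally finite graph $\Go$, which is empty only when $\Gamma$ is a single edge between two hubs.

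If an event is determined by $N_r(o)$ for some $r$, then its probability is the limit of the corresponding proportions in $G_j$. In particular, the following holds almost surely.
\begin{equation}\label{eq:occurs}
\text{For every $r$, the type of $N_r(o)$ occurs in $G_j$ for all large $j$.}
\end{equation}

We also have the \emph{mass transport principle}: for every nonnegative, measurable, isomorphism-invariant function $\mu(\Gamma,e,f)$,
\[
\mathbb E\sum_{f}\mu(\Gamma,o,f)=\mathbb E\sum_f\mu(\Gamma,f,o).
\]
Indeed, suppose first that $\mu$ vanishes unless $f$ is $r$-close to $e$, and that it depends only on some $N_{r'}(e)$ and the position of $f$ in it. Then the identity holds in each $G_j$ by double counting, and it passes to the limit. The general case follows by the monotone class and monotone convergence theorems, as in \cite{al,bs}.

\begin{lemma}\label{lm:mtp}
Suppose that a set of edges of $\Gamma$ is defined in a measurable, isomorphism-invariant way, without reference to the root. Almost surely, if $\Gamma$ is infinite, then this set is empty or infinite.
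\end{lemma}

\begin{proof}
When $\Gamma$ is infinite and the set is finite and nonempty, let every edge distribute mass $1$ equally over the set. The members of the set receive infinite mass, while $o$ sends at most $1$. Hence almost surely $o$ receives nothing, and therefore almost surely it sends nothing.
\end{proof}

Call a vertex set \emph{$s$-small} if it induces a connected subgraph and its degree sum is at most $s$. Two edges incident with intersecting $s$-small sets are $2s$-close. A greedy choice therefore gives the following.

\begin{lemma}\label{lm:pack}
For all $p>0$ and $s$ there is a $c=c(p,s)>0$ with the following property. If a graph has $m$ edges, and at least $pm/2$ of them are incident with members of a family of $s$-small sets, then the family has at least $cm$ pairwise disjoint members.
\end{lemma}

\section{Structure of the limit graph}\label{sec:structure}

The results of this section use only the assumption $\Cr(G_j)\le Cm_j$. Let $B_j(D)$ be the set of vertices of $G_j$ of degree greater than $D$, so that $|B_j(D)|\le2m_j/D$. For $B=B_j(D)$ and $q=D^{-1/2}$, the bound of Lemma~\ref{lm:claws} becomes
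\begin{equation}\label{eq:claws}
t\le (10+C)\,m_j/\sqrt D.
\end{equation}

\begin{lemma}\label{lm:hubs}
Almost surely $\Gamma$ has at most two hubs.
\end{lemma}

\begin{proof}
Otherwise there is an $s$ such that, with probability $p>0$, the root is incident with an $s$-small set adjacent to three hubs. Fix $D\ge s$. By Lemma~\ref{lm:pack}, for large $j$ the graph $G_j$ has at least $c(p,s)m_j$ disjoint $s$-small sets, each adjacent to three vertices of $B_j(D)$. Each of them yields a $B_j(D)$-claw. This contradicts~\eqref{eq:claws} if $D$ is large.
\end{proof}

We use the usual notion of an \emph{end} of $\Go$, an equivalence class of rays (one-way infinite paths). The number of ends is the supremum, over finite vertex sets $T$, of the number of infinite components of $\Go-T$. For an end $\omega$, the \emph{$\omega$-component} of $\Go-T$ is the one that contains the tails of the rays of $\omega$.

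\begin{lemma}\label{lm:ends}
Almost surely $\Go$ has at most two ends.
\end{lemma}

\begin{proof}
Otherwise there are $s$ and $p>0$ such that, with probability greater than $p$, the root is incident with an $s$-small set $T$ for which $\Go-T$ has three infinite components. Let $c=c(p,s)$, choose $\theta>0$ with $4\theta(2+C)<c$, and take $r$ from Lemma~\ref{lm:lt}.

Call an $s$-small set $T$ a \emph{$D$-fork} if the subgraph induced by the vertices outside $T$ of degree at most $D$ contains three paths of $r$ vertices each, which start at neighbors of $T$ and are at distance more than $r$ from each other in this subgraph. For a suitable $D\ge s$, the root is incident with a $D$-fork with probability at least $p$. This event is determined by some $N_{r'}(o)$. Hence for large $j$ there are at least $cm_j$ disjoint $D$-forks in $G_j$.

Take an optimal drawing of $G_j$. Replace each vertex of degree $d$, without creating crossings, by a path of $d$ \emph{nodes}, each of which takes over one incident edge. Call the resulting graph $G^*$. Putting vertices at its crossings gives a plane graph of maximum degree at most $4$ with at most $(2+C)m_j$ vertices. By Lemma~\ref{lm:lt} we can delete at most $\theta(2+C)m_j$ edges of $G^*$ so that all components have at most $r$ nodes. Let $Z$ be the set of nodes incident with deleted edges, so that $2|Z|<cm_j$. Let $R$ be the part of the remaining graph induced by the nodes that come from vertices of degree at most $D$.

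For each of our disjoint forks $T$, let $T^*$ be its set of nodes. At most $|Z|$ of these sets meet $Z$. Consider one that does not; it is connected in $R$. Each of the three paths of the fork lifts to a path of $G^*$ that starts in $T^*$ and has more than $r$ nodes, and so uses a deleted edge. Stopping just before the first deleted edge on each, we find three nodes of $Z$ connected to $T^*$ in $R$. They lie in different components of $R-T^*$, because these components have at most $r$ nodes.

Choose a maximal spanning forest of $R$ that contains a spanning tree of every such $T^*$, and let $\Phi$ be the union of its paths between nodes of $Z$. In $\Phi$, the three paths between the three nodes just found all meet the subtree on $T^*$. Hence their common node lies in $T^*$, and it has degree at least $3$ in $\Phi$. All leaves of $\Phi$ are in $Z$, so $\Phi$ has at most $|Z|$ nodes of degree at least $3$. Thus there are at most $2|Z|<cm_j$ forks, a contradiction.
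\end{proof}

A set $X$ of edges of $\Gamma$ \emph{accumulates} at an end $\omega$ if, for every finite $T$, some edge of $X$ is incident with the $\omega$-component of $\Go-T$. If $\Go$ has two ends, a \emph{minimum cut} is a smallest set of edges of $\Go$ whose deletion separates them, and its size is the \emph{width} of $\Go$.

\begin{lemma}\label{lm:layers} The following hold almost surely.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The edges at any hub accumulate at every end of $\Go$.
\item If $\Go$ has two ends and width $w$, then its vertex set can be partitioned into finite connected \emph{layers} $C_i$, $i\in\mathbb Z$, so that exactly $w$ edges join $C_i$ to $C_{i+1}$ and no edge joins nonconsecutive layers.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a finite family of nonempty edge sets is defined without reference to the root. We claim that almost surely every member accumulates at every end.

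Let $X$ be a member that does not accumulate at $\omega$. Then there are finite connected sets $T\subseteq V(\Go)$ such that some edge of $X$ is incident with $T$, but none is incident with the $\omega$-component of $\Go-T$. Let $T_0$ be one of minimum size $s$. Fix a ray of $\omega$ that starts at an endvertex of an edge of $X$. Every such $T$ of size $s$ meets this ray, at a vertex within distance $s$ (in $\Go$) of an endvertex of an edge of $X$. But all except finitely many vertices of the ray lie in the $\omega$-component of $\Go-T_0$, at distance more than $s$ from $T_0$. So there are only finitely many such sets $T$ of size $s$. The edges incident with them, collected over all offending pairs $(X,\omega)$, form a finite nonempty set defined without reference to the root. The claim follows from Lemma~\ref{lm:mtp}.

Part (i) follows from the claim and Lemma~\ref{lm:hubs}. For (ii), call the ends $\omega_-$ and $\omega_+$. Deleting a minimum cut leaves exactly two components, and we call the one containing $\omega_-$ its \emph{lower side}. Let $s$ be the least number such that the endvertices of some minimum cut lie in a connected set of $s$ vertices of $\Go$. Apply the claim to the union of all minimum cuts with this property. It shows that for every finite $T$, the $\omega_-$-component and the $\omega_+$-component of $\Go-T$ each contain a minimum cut.

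Let $U_0$ be the lower side of a minimum cut. Given $U_i$, choose a finite connected set $P$ outside $U_i$ that contains all neighbors of $U_i$ in $\Go$. Let $U_{i+1}$ be the lower side of a minimum cut in the $\omega_+$-component of $\Go-P$. Then $U_i\cup P\subseteq U_{i+1}$. The set $C_{i+1}=U_{i+1}\setminus U_i$ is finite, as finitely many edges separate it from both ends. It is connected, as each of its components has a neighbor in $U_i$ and so meets $P$. Proceeding symmetrically towards $\omega_-$ gives the remaining layers.
\end{proof}

\section{Reinserting a marked edge}\label{sec:reinsert}

\begin{lemma}\label{lm:infinite}
Almost surely, if $\Gamma$ has a marked edge, then $\Gamma$ is infinite.
\end{lemma}

\begin{proof}
Otherwise $\Gamma$ equals, with positive probability, some fixed finite graph $\Gamma_0$ that has $s$ edges, a marked edge $e$, and at most two hubs.

Suppose that $\Gamma_0$ has at most one hub. By \eqref{eq:occurs} it has hosts $H$ of arbitrarily large crossing number in which $e$ is $\eps$-expensive. It meets the rest of $H$ in at most one vertex, so it can be redrawn separately in a small disc. Hence $\Cr(H)\le\Cr(H-e)+s^2$, a contradiction.

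Now suppose that $\Gamma_0$ has two hubs, and fix an integer $t\ge1+4s/\eps$. There is a $c>0$ such that for every $D\ge s$ and all large $j$, at least $cm_j$ different subgraphs $N_D(f)$ of $G_j$ are copies of $\Gamma_0$, with the hubs corresponding to vertices of $B_j(D)$. These copies are edge-disjoint, they share no vertex outside $B_j(D)$, and each contains a $B_j(D)$-path. By \eqref{eq:claws} they use at most $(10+C)m_j/\sqrt D$ different pairs of hubs. So if $D$ is large, some $t$ copies have the same hubs $a$ and $b$.

Let $e$ now denote the marked edge in the first of these copies. As $j$ grows, the union of the $t$ copies has hosts $H$ of arbitrarily large crossing number in which $e$ is $\eps$-expensive. Take an optimal drawing of $H-e$, and erase the first copy except for $a$ and $b$. One of the other copies contains an $a$--$b$ path with at most $2\Cr(H)/(t-1)$ crossings. A curve running alongside it has at most $2s$ additional crossings. Redraw the first copy, including $e$, close to $a$, and let its edges to $b$ follow this curve. By Lemma~\ref{lm:redraw}(i),
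\[
\Cr(H)\le\Cr(H-e)+\frac{2s}{t-1}\Cr(H)+3s^2\le\left(1-\frac\eps2\right)\Cr(H)+3s^2,
\]
which is again a contradiction.
\end{proof}

The next lemma records what optimal drawings look like near a deleted marked edge. A \emph{move} is a map $\psi:V(\Gamma)\to V(\Gamma)$ that fixes the hubs, sends ordinary vertices to ordinary vertices, and fixes all but finitely many vertices.

\begin{lemma}\label{lm:metric}
Suppose that $\Gamma$ satisfies \eqref{eq:occurs}, and let $e$ be a marked edge of $\Gamma$. There is a symmetric function $d:V(\Gamma)^2\to[0,\infty]$ with $d(x,x)=0$ for all $x$, such that
\begin{enumerate}[label={\upshape(\alph*)}]
\item $d(x,z)\le d(x,y)+d(y,z)$ whenever $y$ is ordinary;
\item $\sum_{xy\in E(\Gamma)-e}d(x,y)\le1-\eps$;
\item if $\psi$ is a move, and $F$ is a finite edge set containing $e$ and all edges at the vertices not fixed by $\psi$, then
\[
\sum_{xy\in F}d(\psi x,\psi y)\ \ge\ \eps+\sum_{xy\in F-e}d(x,y).
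\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:occurs}, for every large $n$ there is a host $H_n$ of $N_n(o)$ such that $K_n=\Cr(H_n)\ge n$ and $e$ is $\eps$-expensive in $H_n$. Any given ordinary vertex has the same edges in $H_n$ as in $\Gamma$ once $n$ is large. Let $\mathcal D_n$ be an optimal drawing of $H_n-e$. Let $d_n(x,y)$ be the least number of crossings with $\mathcal D_n$ of a curve from $x$ to $y$ that avoids all other vertices and all crossing points. Along a subsequence, $d_n(x,y)/K_n$ converges in $[0,\infty]$ for all $x,y\in V(\Gamma)$. Let $d(x,y)$ be the limit.

Two curves that meet at an ordinary vertex $y$ can be joined around it at a cost of at most $\deg y$ crossings. This gives (a).

Let $F$ be a finite edge set of $\Gamma$, and let $X_n$ be the number of crossings of $\mathcal D_n$ that involve an edge of $F-e$. An edge $xy\neq e$ has at least $d_n(x,y)$ crossings, so Lemma~\ref{lm:redraw}(ii) gives
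\begin{equation}\label{eq:old}
\sum_{xy\in F-e}d_n(x,y)\le X_n+\binom{|F|}{2}.
\end{equation}
Since $X_n\le(1-\eps)K_n$, we obtain (b).

For (c), erase the edges of $F-e$ from $\mathcal D_n$. Put each vertex $x$ with $\psi x\ne x$ close to the old position of $\psi x$. Draw each edge $xy\in F$, including $e$, along a curve that attains $d_n(\psi x,\psi y)$. Near an ordinary vertex such a curve may need adjusting, at a cost of at most the degree of that vertex. No adjustment is needed at a hub. By Lemma~\ref{lm:redraw}(i),
\[
K_n\le(1-\eps)K_n-X_n+\sum_{xy\in F}d_n(\psi x,\psi y)+O(1),
\]
where the last term is bounded independently of $n$. Now use \eqref{eq:old}, divide by $K_n$, and take the limit.
\end{proof}

\begin{lemma}\label{lm:key}
Almost surely, if $\Gamma$ has a marked edge, then $\Go$ has two ends, its width is at most $1/\eps$, and every marked edge of $\Gamma$ belongs to a minimum cut of $\Go$.
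\end{lemma}

\begin{proof}
We may assume \eqref{eq:occurs} and the conclusions of Lemmas~\ref{lm:ends}--\ref{lm:infinite}. Let $e$ be a marked edge and take $d$ from Lemma~\ref{lm:metric}. We call $d(x,y)$ the \emph{length} of an edge $xy$.

For $\eta>0$, an \emph{$\eta$-tail} is an infinite component $W$ of $\Go-T$, with $T$ finite, such that the edges incident with $W$ do not include $e$ and have total length at most $\eta$. By (b), every end has an $\eta$-tail for every $\eta$. By (a) and Lemma~\ref{lm:layers}(i),
\begin{equation}\label{eq:tail}
d(x,y)\le\eta\quad\text{if $x$ is in an $\eta$-tail and $y$ is in the same tail or is a hub.}
\end{equation}

\textit{Case 1: $\Go$ has one end.}

Let $z_1z_2\ldots$ be a ray in $\Go$. By (a) and \eqref{eq:tail}, the limit $h(x)=\lim_i d(x,z_i)$ exists in $[0,\infty]$ for every vertex $x$, and it is $0$ at the hubs. An $\eta$-tail now contains all but finitely many ordinary vertices, so $Y_t=\{x:h(x)>t\}$ is a finite set of ordinary vertices for every $t>0$. Let $c(t)$ be the number of edges of $\Go$, other than $e$, with exactly one endvertex in $Y_t$. By (a), the values of $t$ for which a given edge $xy$ is counted form an interval of length at most $d(x,y)$. Hence $\int_0^\infty c(t)\,dt\le1$. Since $1/t$ is not integrable near $0$, there is a positive $t<\eps/4$ with $t\,c(t)<\eps/4$.

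Let $\psi_i$ be the move that sends all of $Y_t$ to $z_i$, and let $F$ consist of $e$ and the edges incident with $Y_t$. Consider the new lengths $d(\psi_ix,\psi_iy)$ as $i\to\infty$. For an edge inside $Y_t$, or from $Y_t$ to a hub, the limit is $0$. For each of the $c(t)$ edges counted above, it is at most $t$. For $e$, the upper limit is at most $2t$, by (a) applied at $z_i$. So for large $i$ the left side of (c) is less than $\eps$, a contradiction.

\textit{Case 2: $\Go$ has two ends.}

Let $w$ be the width, and take the layers $C_i$ of Lemma~\ref{lm:layers}. Set $w'=w-1$ if $e$ belongs to a minimum cut, and $w'=w$ otherwise. We must show that $w'=w-1$ and $w\le1/\eps$. This is clear if $w'=0$, so assume that $w'\ge1$.

Given $\eta>0$, choose $n\geq 1$ so that $\bigcup_{i\le-n}C_i$ and $\bigcup_{i\ge n}C_i$ are $\eta$-tails. Let $S=C_{-n}\cup\dots\cup C_n$, and let $F$ be the set of edges of $\Gamma$ incident with $S$, so that $e\in F$. Choose $z_-\in C_{-N}$ and $z_+\in C_N$, with $N>n$ so large that both are within distance $\eta/|F|$ of every hub. Set $\ell=d(z_-,z_+)$.

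Fewer than $w'$ edges cannot separate $C_{-n}$ from $C_n$ in $\Go[S]-e$. By Menger's theorem this graph contains $w'$ edge-disjoint paths from $C_{-n}$ to $C_n$. By (a) and \eqref{eq:tail}, each has total length at least $\ell-2\eta$. Therefore
\begin{equation}\label{eq:flow}
w'(\ell-2\eta)\le\sum_{xy\in F-e}d(x,y)\le1-\eps .
\end{equation}
In particular, $\ell$ is finite.

Let $\psi$ send $C_{-n},\ldots,C_0$ to $z_-$ and $C_1,\ldots,C_n$ to $z_+$. The $w$ edges between $C_0$ and $C_1$ get length $\ell$. The $2w$ edges of $\Go$ that leave $S$ get length at most $\eta$ each, and the edges from $S$ to hubs get total length at most $\eta$. All other edges of $F$ get length $0$. By (c) and \eqref{eq:flow},
\[
w\ell+(2w+1)\eta\ge\eps+w'(\ell-2\eta),\qquad\text{so}\qquad (w-w')\ell\ge\eps-(4w+1)\eta .
\]
Taking $\eta$ small, we see that $w'=w-1$. Substituting the resulting lower bound on $\ell$ into \eqref{eq:flow} and letting $\eta\to0$ gives $(w-1)\eps\le1-\eps$, that is, $w\le1/\eps$.
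\end{proof}

\begin{lemma}\label{lm:parity}\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item Almost surely, every ordinary vertex of $\Gamma$ whose edges are all marked has even degree.
\item Suppose that all edges of every $G_j$ are marked, and let $L\ge2$. Along our subsequence, all but $o(m_j)$ edges of $G_j$ lie in cables of length $L$ and width at most $1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a finite nonempty set of ordinary vertices whose edges are all marked. By Lemma~\ref{lm:key}, we can choose for each of these edges a minimum cut that contains it. Take $n$ so large that these cuts lie in $C_{-n+1}\cup\dots\cup C_{n-1}$. Take $w$ edge-disjoint paths from $C_{-n}$ to $C_n$ in $\Go$, and direct them towards $C_n$. Each chosen cut has $w$ edges and meets all the paths. So each path uses exactly one edge of the cut, and every edge of the cut is directed towards the side of $C_n$.

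Thus the paths cover all edges incident with $S$, and every vertex of $S$ has equal indegree and outdegree. This proves (i). Moreover, no edge incident with $S$ lies on a directed cycle, since it belongs to a cut whose edges all point the same way.

If all edges are marked, it follows that any $L$ consecutive layers form a cable of width $w\le1/\eps$. So almost surely $o$ lies in such a cable. The event that it lies in one whose vertex set is $s$-small is determined by some $N_r(o)$, and its probability tends to $1$ as $s\to\infty$. This proves (ii).
\end{proof}

\section{Contracting narrow cables}\label{sec:contract}

To \emph{contract} a cable is to delete the edges that lie in it and identify all of its vertices.

\begin{lemma}\label{lm:contract}
Let $H$ be obtained from $G$ by contracting $t$ vertex-disjoint cables of length $L$ and width at most $3$. Then
\begin{enumerate}[label={\upshape(\roman*)}]
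\item $\Cr(G)\le\Cr(H)+15t$;
\item $\Cr(H)\le(1+72/L)\Cr(G)$, and $\Cr(H-e)\le(1+72/L)\Cr(G-e)$ for every edge $e$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first draw a cable of width at most $3$ in a disc without crossings, with its entering and leaving edges ending on the boundary. Place its vertices from left to right in an order compatible with the orientation, and let the strands run along horizontal tracks. A vertex can be drawn as long as its strands occupy consecutive tracks, and they may then leave it in any order. The only possible obstacle is a vertex that lies on exactly two of three strands. Such a vertex shares a strand with the last earlier vertex that lies on more than one strand, and we let the shared strand leave that earlier vertex on the middle track. If there is no such earlier vertex, we choose the initial order of the strands suitably.

In an optimal drawing of $H$, replace each contracted vertex by a small copy of its disc. Connecting its at most $6$ edges costs at most $\binom62=15$ crossings.

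(ii) Take an optimal drawing of $G$, or of $G-e$. In each cable choose one part uniformly at random, and replace every edge inside this part by six copies drawn close together. A given crossing is affected with probability at most $2/L$, and it then becomes at most $36$ crossings. So for some choice the number of crossings grows by a factor of at most $1+72/L$.

Now consider one cable, and fix a vertex $z$ in its chosen part. On each entering or leaving edge (other than a deleted $e$), pick a point close to its endvertex in the cable. From this point follow the strand until it first reaches the chosen part, and continue inside that part to $z$. Thanks to the six copies, these at most six paths can be taken edge-disjoint. Direct them away from $z$, and erase all other edges lying in the cable.

At each vertex of the cable other than $z$, the numbers of incoming and outgoing edges are equal. So some incoming edge is next to an outgoing edge in the rotation, and the two can be detached from the vertex and joined without a new crossing. Repeat this until only $z$ is left, and discard closed curves and loops. What remains is one curve from $z$ to each of the picked points. Doing this for every cable yields a drawing of $H$, or of $H-e$, with no additional crossings.
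\end{proof}

\section{Proof of the main Theorems}\label{sec:main}

By Lemma~\ref{lm:redraw}(iii), a graph with an $\eps$-expensive edge satisfies $\Cr(G)\le|E(G)|/\eps$. Hence a sequence of such graphs with crossing numbers tending to infinity is $\eps$-admissible, if we mark the $\eps$-expensive edges.

\begin{proof}[Proof of Theorem~\ref{th:allgraphs}]
We may assume that $\eps\le1$. Suppose that there are counterexamples $G_j$ with $m_j$ edges and $\Cr(G_j)\to\infty$, and mark their $\eps$-expensive edges. In $G_j$, more than $\eps m_j$ vertices of odd degree have all their edges marked. At most $\eps m_j/2$ of them have degree greater than $4/\eps$, and the others are incident with at least $\eps m_j/4$ edges. So in a subsequential limit, with probability at least $\eps/4$, the root is incident with an ordinary vertex of odd degree whose edges are all marked. This contradicts Lemma~\ref{lm:parity}(i).
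\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
If $G$ is $k$-crossing-critical and $\Cr(G)\ge(1+\eps)k$, then all of its edges are $\sigma$-expensive, where $\sigma=\eps/(1+\eps)$. A sequence of counterexamples with $k\to\infty$ would therefore be $\sigma$-admissible with all edges marked. As $1/\sigma=1+1/\eps$, this contradicts Lemma~\ref{lm:parity}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:odd}]
Every cycle of a crossing-critical graph has at least two main vertices, since otherwise it could be added to any drawing of the rest without crossings. So suppressing the vertices of degree $2$ creates no loops. It preserves criticality and the crossing number, and we may assume that all vertices are main.

Let $w=1+1/\eps$, and choose $\delta'\in(0,1)$ with $2\delta'w/(1-\delta')<\delta$. Suppose that $k$ is large and $\Cr(G)\ge(1+\eps)k$. By Theorem~\ref{th:structure}, at least $(1-\delta')|E(G)|$ edges have two endvertices whose degrees are even and at most $2w$. Hence $(1-\delta')|E(G)|\le w|V(G)|$, and the number of vertices of odd degree is at most $2\delta'|E(G)|<\delta|V(G)|$, a contradiction.
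\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Suppose that the theorem fails. Then there are $\tau>1/4$ and graphs $G$ of arbitrarily large crossing number $K$ in which every edge is $\tau$-expensive. Fix $\sigma$ with $1/4<\sigma<\tau$, and fix $L\ge2$ with
\begin{equation}\label{eq:L}
(1+72/L)(1-\tau)<1-\sigma .
\end{equation}

Consider a family, possibly empty, of vertex-disjoint cables of $G$ of length $2L$ and width at most $3$. Each member splits into two \emph{halves}, which are cables of length $L$. Contract all the halves. A member of width $w$ turns into two \emph{partner} vertices of degree $2w$, joined by $w$ parallel edges. Choose the family so that the resulting graph $G'$ has as few vertices as possible, and let $m'\ge1$ be the number of edges of $G'$.

First we show that, as $K\to\infty$, the graphs $G'$ with all edges marked form a $\sigma$-admissible sequence. There are at most $m'$ contracted vertices, as each has degree at least $2$. For any edge $e$ of $G'$, Lemmas~\ref{lm:contract} and~\ref{lm:redraw}(iii), together with \eqref{eq:L}, give
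\[
K\le\Cr(G')+15m'\le\Cr(G'-e)+16m'\le(1-\sigma)K+16m'.
\]
So $K\le64m'$, and $\Cr(G')\le(1+72/L)K=O(m')$.

Next, let $F$ be a subgraph of $G'$ formed by at most $\sqrt K$ edges. Let $H$ be obtained from $G$ by contracting only the halves that correspond to vertices of $F$. Then $H$ is a host of $F$. By Lemma~\ref{lm:contract} we have $\Cr(H)\ge K-30\sqrt K$, and for every edge $e$ of $F$,
\[
\Cr(H-e)\le(1+72/L)(1-\tau)K\le(1-\sigma)\Cr(H)
\]
if $K$ is large. So every edge of $G'$ is $(\sigma,\sqrt K)$-expensive, and the sequence is $\sigma$-admissible.

Since $1/\sigma<4$, Lemma~\ref{lm:parity}(ii) shows that one of the graphs $G'$ has a cable of width at most $3$ with $2L+2$ parts $D_0,\ldots,D_{2L+1}$. We use it to contradict the minimality of $G'$.

Suppose that one of two partners lies in $D_1\cup\dots\cup D_{2L}$. Then both are in the cable. As there is no directed cycle, the parallel edges between them all have the same direction, say from $x$ to $y$. They are half of the edges at $x$ and half of those at $y$. So all other edges at $x$ enter $x$, and all other edges at $y$ leave $y$. Whenever $x\in D_0$ and $y\in D_1$, transfer $x$ to $D_1$. Whenever $x\in D_{2L}$ and $y\in D_{2L+1}$, transfer $y$ to $D_{2L}$. After these transfers $D_1,\ldots,D_{2L}$ is a cable of the same width, and it contains either both or neither of any two partners.

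Now undo the contractions inside this cable. For each pair of partners in it, the orientation of the corresponding member of our family, reversed if necessary, agrees with the present orientation of the edges at $x$ and $y$. We use it to orient the restored edges. Every part remains connected, and every vertex has equal indegree and outdegree. A directed cycle would either lie inside one half or project to a closed directed walk in $D_1\cup\dots\cup D_{2L}$, so there is none.

We have found a cable of $G$ of length $2L$ and width at most $3$, and each member of our family is either contained in it or disjoint from it. Put it in the family in place of the members it contains. In $G'$, this replaces at least $2L>2$ vertices by two, contradicting the choice of the family.
\end{proof}

\end{document}
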